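\documentclass[12pt, a4paper, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Homologous Simple Closed Geodesics]{A Short Proof of a Lower Bound
for the Number of Homologous Simple Closed Geodesics on a Twice-Punctured Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic surface, simple closed geodesic, homology class.}
\subjclass[2020]{57K20, 53C22}

\begin{abstract}
By a theorem of Mirzakhani, a hyperbolic torus with two punctures carries on
the order of $L^4$ simple closed geodesics of length at most $L$. Patsankov
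recently showed that at least $CL^{3.011057\ldots}$ of them lie in any given
homology class that contains a non-separating simple closed curve. We give a
short elementary proof of this theorem, which yields the stronger bound
$CL^{3.1}$.
\end{abstract}

\maketitle

\section{Introduction}

For an oriented complete hyperbolic surface $S$ of finite area and a class
$x\in H_1(S,\Z)$, write $h_S(L,x)$ for the number of oriented simple closed
geodesics that represent $x$ and have length at most $L$. This paper concerns
the growth of $h_S(L,x)$ when $S$ is the torus with two punctures $S_{1,2}$.
In that case we write $h_{1,2}(L,x)$.

The count is well understood if either the homology condition or simplicity is
dropped. Phillips and Sarnak \cite{PS} found the asymptotics for all closed
geodesics in a homology class of a closed surface. For simple closed geodesics
on a surface of genus $g$ with $n$ punctures, Mirzakhani \cite{Mirz} obtained
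the asymptotics $cL^{6g-6+2n}$, after earlier work of McShane and Rivin
\cite{MR} and of Rivin \cite{Riv}. The two conditions were combined by
Patsankov \cite{Pat}, from whom we take the following term.

\begin{definition}
A class $x\in H_1(S,\Z)$ is \textit{strictly primitive} if it maps to a
primitive class of the closed surface obtained by filling in the punctures.
\end{definition}

The main result of Patsankov's paper \cite[Theorem 1.3]{Pat} says that
$h_{1,2}(L,x)\ge CL^{3.011057\ldots}$ for every strictly primitive $x$ and all
large $L$. We prove it in the following stronger form.

\begin{theorem}\label{th_main}
For every complete finite-area hyperbolic metric on $S_{1,2}$ and every
strictly primitive $x\in H_1(S_{1,2},\Z)$, there are $C,L_0>0$ such that
\[
  h_{1,2}(L,x)\ge C L^{3.1}\qquad\text{for all } L\ge L_0 .
\]
\end{theorem}

\begin{remark}
The proof is unchanged if one or both punctures are replaced by geodesic
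boundary components. We have not optimised the exponent. The experiments in
\cite{Pat} point to a true value near $3.5$.
\end{remark}

Here is the plan of the proof. As in \cite{Pat}, geodesics are produced by
repeated cutting. Given disjoint non-separating geodesics $\alpha$ and $\beta$,
we cut along $\beta$, find many geodesics $\gamma$ in the resulting four-holed
sphere, and continue with the pairs $(\beta,\gamma)$. We keep only those
$\gamma$ that are homologous to $\alpha$, so every second step returns to the
initial class. The new ingredient is the weight
\[
  \ell(\alpha)^{-1}\,\ell(\beta)^{-2.1}
\]
of a pair $(\alpha,\beta)$, where $\ell$ denotes length. One comparison of a
sum with an integral shows that the pairs $(\beta,\gamma)$ together weigh at
least as much as $(\alpha,\beta)$. We stop when the lengths are comparable to
$L$. Each pair then weighs $O(L^{-3.1})$, and the bound follows.

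This argument replaces the matrix products, M\"obius sums with explicit error
terms, generalised divisor problem and numerical optimisation of \cite{Pat}.
The geometry is lighter too. In \cite{Pat} the geodesics are vertices of a
version of the cycle complex of Bestvina, Bux and Margalit \cite{BBM}, which is
shown to be a tree (compare \cite{KLS}), and their lengths are estimated by
hyperbolic trigonometry. We need neither the complex nor any trigonometry.

Besides the cutting scheme, we owe two statements to \cite{Pat}, and we prove
both directly. Lemma \ref{le_convex} is the convexity inequality
\cite[Lemma 2.10]{Pat}, and our proof is an elementary form of the surgery used
there. Lemma \ref{le_length} is a cruder form of \cite[Lemma 4.7]{Pat}.
Counting curves through primitive lattice vectors goes back to \cite{MR,Riv}.
Stopping a weighted tree at a given scale is a standard device for self-similar
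sets \cite{Hut}. Finally, the exponent exceeds $3$ because a certain series
diverges at its critical exponent, a mechanism familiar from Kleinian groups
\cite{DOP}.

Section \ref{sec_prelim} contains the background on curves and the convexity
inequality. In Section \ref{sec_main} we prove Theorem \ref{th_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Curves on surfaces}\label{ss_curves}
A \textit{hole} of a surface is a puncture or a boundary component. A simple
closed curve is \textit{essential} if it is homotopic neither to a point nor to
a loop around a hole. We write $\ell(c)$ for the length of a piecewise smooth
path or loop $c$, geodesic or not.

We use the following textbook facts about a complete finite-area hyperbolic
surface with possibly empty geodesic boundary \cite{Bus,FM}. Every essential
simple closed curve is freely homotopic to a unique closed geodesic. This
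geodesic is simple, lies in the interior, and is the shortest loop in its free
homotopy class. Every simple closed geodesic in the interior is essential. Only
finitely many closed geodesics have length below a given bound.

Every strictly primitive class $x\in H_1(S_{1,2},\Z)$ contains a non-separating
simple closed geodesic. Indeed, represent the image of $x$ in the closed torus
by a non-separating simple closed curve that avoids the punctures. Its class in
$S_{1,2}$ differs from $x$ by a multiple of the class $\delta$ of a loop around
one puncture. We can push the curve across this puncture from either of its
sides, and so add $\delta$ or $-\delta$ as often as needed.

\subsection{The four-holed sphere}
Let $Y$ be a hyperbolic sphere with four holes. An essential simple closed
curve in $Y$ has two holes on each side. Hence two disjoint essential simple
closed curves bound an annulus without holes, and are isotopic.

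\begin{lemma}\label{le_slopes}
Let $\alpha$ and $\sigma$ be piecewise smooth simple closed curves in the
interior of $Y$ that meet in exactly two crossing points, with one hole in each
of the four complementary regions. Then there are simple closed geodesics
$\gamma_{p,q}$ in the interior of $Y$, indexed by the primitive vectors
$(p,q)\in\Z^2$, such that:
\begin{enumerate}
\item $\gamma_{1,0}$ is homotopic to $\alpha$, and
      $\gamma_{p,q}=\gamma_{p',q'}$ only if $(p,q)=\pm(p',q')$;
\item if $q$ is even, then $\gamma_{p,q}$ and $\alpha$ divide the holes into
      the same two pairs;
\item $\ell(\gamma_{p,q})\le |p|\,\ell(\alpha)+|q|\,\ell(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the group of maps $z\mapsto\pm z+2v$ of $\R^2$, where $v\in\Z^2$.
The quotient $(\R^2\setminus\Z^2)/G$ is a sphere with four punctures, indexed
by $\Z^2/2\Z^2$. The horizontal lines and the vertical lines through the points
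of $(\frac12,\frac12)+\Z^2$ project to two circles that cross twice, with one
puncture in each complementary region. So we may identify the quotient with the
interior of $Y$ in such a way that these circles are $\alpha$ and $\sigma$,
respectively.

A line of direction $(p,q)$ that misses $\Z^2$ projects to an essential simple
closed curve, and different slopes give non-homotopic curves. This is the
classical description of curves on the four-punctured sphere
\cite[Section 2.2.5]{FM}. Let $\gamma_{p,q}$ be the geodesic representative.
Then (1) holds. The projected line is disjoint from the projection of the
segment from $(0,0)$ to $(p,q)$. So the holes $(0,0)$ and $(p,q)\bmod 2$ lie on
the same side of it, which gives (2).

The line passes through a sequence of unit squares with vertices in $\Z^2$.
Join the centres of consecutive squares to obtain a staircase. One period of
the staircase, with displacement $(2p,2q)$, projects to a loop in
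$\alpha\cup\sigma$ homotopic to $\gamma_{p,q}$. The two crossing points divide
$\alpha$ into two arcs. A horizontal step across the line $\{j\}\times\R$
projects onto one arc or the other according to the parity of $j$. The $2|p|$
horizontal steps have consecutive values of $j$, so they contribute length
$|p|\,\ell(\alpha)$. Likewise the vertical steps contribute
$|q|\,\ell(\sigma)$. This proves (3).
\end{proof}

\subsection{Convexity of length}
From now on $S=S_{1,2}$, with a fixed hyperbolic metric. Let $\mathcal C$ be
the set of unoriented non-separating simple closed geodesics on $S$. Two
elements of $\mathcal C$ are \textit{adjacent} if they are disjoint, and
\textit{homologous} if they are so for some choice of orientations.

Cutting $S$ along $\beta\in\mathcal C$ gives a four-holed sphere
$\Sigma_\beta$. Its holes are the two punctures and two copies
$\beta^+,\beta^-$ of $\beta$. The elements of $\mathcal C$ adjacent to $\beta$
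are exactly the simple closed geodesics in the interior of $\Sigma_\beta$ that
separate $\beta^+$ from $\beta^-$.

\begin{lemma}\label{le_convex}
If $\alpha,\gamma\in\mathcal C$ are distinct and both adjacent to
$\beta\in\mathcal C$, then
\[
  \ell(\alpha)+\ell(\gamma)\ge 2\ell(\beta).
\]
\end{lemma}

\begin{proof}
The geodesics $\alpha$ and $\gamma$ are not isotopic in $\Sigma_\beta$, so they
cross. Thus $\alpha\cup\gamma$ is a connected graph, and its faces become discs
when the holes are filled in. No face contains two holes, since a curve in that
face surrounding exactly these two would be isotopic to both $\alpha$ and
$\gamma$. Hence the boundary walk of the face $U^\pm$ containing $\beta^\pm$ is
homotopic to $\beta^\pm$, and has length at least $\ell(\beta)$.

Colour a face white if it lies on the $\beta^+$ side of both $\alpha$ and
$\gamma$, or of neither. Colour the other faces black. Every edge has one white
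side and one black side, and $U^+$ and $U^-$ are distinct white faces. So the
two boundary walks together use each edge at most once, and their total length
is at most $\ell(\alpha)+\ell(\gamma)$.
\end{proof}

\section{\texorpdfstring{Case $S_{1,2}$}{Case S12}}\label{sec_main}

The proof of Theorem \ref{th_main} rests on a geometric lemma and a
combinatorial lemma. Both involve the index set
\[
  P=\{(p,k)\in\Z^2 \mid p \text{ odd},\ k\ge1,\ \gcd(p,k)=1\}.
\]

\subsection{A length estimate}

\begin{lemma}\label{le_length}
There is $D>0$, depending only on the metric, with the following property. For
any adjacent $\alpha,\beta\in\mathcal C$ there are pairwise distinct geodesics
$\gamma_{p,2k}\in\mathcal C\setminus\{\alpha\}$, $(p,k)\in P$, that are
adjacent to $\beta$, are homologous to $\alpha$, and satisfy
\begin{equation}\label{eq_length}
  \ell(\gamma_{p,2k})\le
  |p|\,\ell(\alpha)+2k\bigl(2\ell(\beta)+\ell(\alpha)+D\bigr).
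\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau_1,\tau_2\in\mathcal C$ whose classes form a basis of the homology of
the closed torus, and put $D=2\max_i\ell(\tau_i)+1$. One of these geodesics,
call it $\tau$, has nonzero algebraic intersection number with $\beta$. The
signs of its crossings with $\beta$ therefore do not alternate cyclically, so
some arc of $\tau$ runs in $\Sigma_\beta$ from $\beta^+$ to $\beta^-$.

Follow this arc until it first meets $\alpha$. Then go the shorter way round
$\alpha$ to the last point where the arc meets $\alpha$, and follow the arc on
to $\beta^-$. The result is a simple arc $\rho$ of length at most
$\ell(\tau)+\ell(\alpha)/2$. After an arbitrarily small perturbation, $\rho$
meets $\alpha$ in a single crossing.

Let $\sigma$ be the simple closed curve that cuts off a thin neighbourhood of
$\beta^+\cup\rho\cup\beta^-$ in $\Sigma_\beta$. It runs once along each of
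$\beta^\pm$ and twice along $\rho$, so we can arrange that
\[
  \ell(\sigma)\le 2\ell(\beta)+\ell(\alpha)+D .
\]
It crosses $\alpha$ exactly twice and separates $\beta^+\cup\beta^-$ from the
punctures. Since $\alpha$ has one copy of $\beta$ and one puncture on each
side, Lemma \ref{le_slopes} applies to $\alpha$ and $\sigma$.

For $(p,k)\in P$ the vector $(p,2k)$ is primitive. By parts (1) and (3) of that
lemma, the geodesics $\gamma_{p,2k}$ differ from one another and from $\alpha$,
and satisfy \eqref{eq_length}. By part (2), each of them encloses the same
holes as $\alpha$. So it separates $\beta^+$ from $\beta^-$ and is homologous
to $\alpha$.
\end{proof}

\subsection{Combinatorial problem}

\begin{lemma}\label{le_sum}
There is an absolute constant $K>1$ such that for all $0<r\le1$,
\[
  \sum_{\substack{(p,k)\in P\\ |p|r+6k\le K}}(|p|r+6k)^{-2.1}\ \ge\ \frac1r .
\]
\end{lemma}

\begin{proof}
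Since $7<1.22^{10}$, we have
\[
  \int_1^\infty\!\!\int_6^\infty (y+z)^{-2.1}\,dz\,dy
  =\frac{7^{-0.1}}{0.11}>7.45>\frac{3\pi^2}{4}.
\]
Let $f(u)=u^{-2.1}$ for $0<u\le K$ and $f(u)=0$ for $u>K$. Choose $K$ so large
that the integral of $f(y+z)$ over the same quadrant is at least $3\pi^2/4$.

For odd $p\ge1$ and $k\ge1$, the rectangles $[pr,pr+2r]\times[6k,6k+6]$ have
area $12r$ and cover this quadrant. As $f$ is non-increasing, counting both
signs of $p$ gives
\[
  \sum_{p\text{ odd},\ k\ge1} f(|p|r+6k)\ \ge\
  \frac{2}{12r}\cdot\frac{3\pi^2}{4}=\frac{\pi^2}{8r}.
\]
Every pair in this sum is $d$ times an element of $P$ for some odd $d\ge1$.
Moreover, $f(du)\le d^{-2}f(u)$, and the sum of $d^{-2}$ over odd $d\ge1$ is
$\pi^2/8$. So the left-hand side is at most
$\frac{\pi^2}{8}\sum_{(p,k)\in P}f(|p|r+6k)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}
Call $\beta\in\mathcal C$ \textit{admissible} if it is adjacent to some
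$\alpha\in\mathcal C$ with $\ell(\alpha)\le\ell(\beta)-D$. By Lemma
\ref{le_convex}, every other $\gamma\in\mathcal C$ adjacent to $\beta$ then
satisfies
\[
  \ell(\gamma)\ge 2\ell(\beta)-\ell(\alpha)\ge\ell(\beta)+D .
\]
In particular $\alpha$ is determined by $\beta$, and we call it the
\textit{parent} of $\beta$. The same inequality shows that each such $\gamma$
is admissible with parent $\beta$. Define the \textit{weight} of $\beta$ by
\[
  w(\beta)=\ell(\alpha)^{-1}\,\ell(\beta)^{-2.1}.
\]

Put $r=\ell(\alpha)/\ell(\beta)<1$, and fix geodesics $\gamma_{p,2k}$ as in
Lemma \ref{le_length}. Since $\ell(\alpha)+D\le\ell(\beta)$, inequality
\eqref{eq_length} gives
\[
  \ell(\gamma_{p,2k})\le(|p|r+6k)\,\ell(\beta).
\]
The finitely many $\gamma_{p,2k}$ with $|p|r+6k\le K$ will be called the
\textit{children} of $\beta$. Each child $\gamma$ is admissible with parent
$\beta$, is homologous to $\alpha$, and satisfies
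\begin{equation}\label{eq_child}
  \ell(\beta)+D\le\ell(\gamma)\le K\ell(\beta),
  \qquad\text{hence}\qquad
  w(\gamma)\le K\,\ell(\gamma)^{-3.1}.
\end{equation}
By Lemma \ref{le_sum},
\begin{equation}\label{eq_weight}
  \sum_{\gamma\text{ a child of }\beta} w(\gamma)
  =\frac{1}{\ell(\beta)}\sum_{\gamma}\ell(\gamma)^{-2.1}
  \ \ge\ \frac{\ell(\beta)^{-3.1}}{r}=w(\beta).
\end{equation}

Choose $\alpha_0\in\mathcal C$ representing $x$ (Section \ref{ss_curves}). The
surface $\Sigma_{\alpha_0}$ contains an essential curve separating its two
boundary components, so some element of $\mathcal C$ is adjacent to $\alpha_0$.
By Lemma \ref{le_length}, infinitely many are. One of them, $\beta_0$,
therefore has length at least $\ell(\alpha_0)+D$, and is admissible with parent
$\alpha_0$.

Consider the children of $\beta_0$, their children, and so on. No geodesic
arises twice, because each one determines its parent and lengths increase
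strictly from parent to child. The first, third and all later odd generations
are homologous to $\alpha_0$. Suitably oriented, they represent $x$.

Let $L\ge K\ell(\beta_0)$, and let $F$ be the set of children of $\beta_0$. As
long as $F$ contains a geodesic of length at most $L/K^2$, replace that
geodesic by all its grandchildren. The process ends, since each geodesic has
finitely many children and lengths grow by at least $D$ in each generation. The
final set $F$ has three properties.
\begin{enumerate}
\item Its elements belong to odd generations, so they represent $x$.
\item Their lengths lie in $(L/K^2,\,L]$, by \eqref{eq_child}.
\item Their total weight is at least $w(\beta_0)$, by \eqref{eq_weight}.
\end{enumerate}
Using the weight bound in \eqref{eq_child}, we conclude that
\[
  w(\beta_0)\le\sum_{\gamma\in F}w(\gamma)
  \le h_{1,2}(L,x)\cdot K\left(\frac{K^2}{L}\right)^{3.1}.
\]
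This is the theorem, with $C=K^{-7.2}\,w(\beta_0)$ and $L_0=K\ell(\beta_0)$.
\qed

\end{document}
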